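\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\cT}{\mathscr T}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cL}{\mathscr L}
\newcommand{\cP}{\mathscr P}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Afp}{\cA^{\mathrm{fp}}}
\newcommand{\EB}{E_{\cB}}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\frakp}{\mathfrak p}
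\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Der}{D}
\newcommand{\Spch}{\Spc^{\mathrm h}}
\newcommand{\Supph}{\Supp^{\mathrm h}}
\newcommand{\Loco}[1]{\Loc_{\otimes}\langle #1\rangle}
\newcommand{\SET}[2]{\{\,#1\mid #2\,\}}

\begin{document}

\title[An inverse to the comparison map]{Stratification and an explicit inverse to the homological comparison map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barthel, Heard and Sanders that, in a stratified tensor triangulated category, the homological spectrum is the Balmer spectrum and homological support is Balmer--Favi support. The proof writes down the inverse of the comparison map: the homological prime over a point consists of the finitely presented modules annihilated by some object supported at that point. No prior theorem about homological support is needed.
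\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classification theorems in tensor triangular geometry are usually expressed through a theory of support. For the compact objects of a rigidly-compactly generated tt-category $\cT$ there is a universal such theory, which lives on the Balmer spectrum $\Spc(\cT^c)$ \cite{Bal05}. Two constructions extend it to arbitrary objects. The support $\Supp$ of Balmer and Favi \cite{BF11} is built from tensor idempotents. When it classifies the localizing ideals of $\cT$, as it does for the derived category of a commutative noetherian ring \cite{Nee92}, the category is called \emph{stratified} \cite{BHS23b}. Balmer's homological support $\Supph$ \cite{Bal20b} is built from the homological residue fields of \cite{BKS19,Bal20a} and lives on the homological spectrum $\Spch(\cT^c)$.

The two spaces are related by a comparison map $\phi\colon\Spch(\cT^c)\to\Spc(\cT^c)$. Its bijectivity, once known as the Nerves of Steel conjecture, fails in general \cite{BHR26,Cou26}. For stratified categories, however, Barthel, Heard and Sanders \cite[Theorem~4.7]{BHS23a} showed that the two theories are the same:

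\begin{ThmAlpha}\label{thm:A}
Suppose that $\cT$ is a stratified rigidly-compactly generated tt-category with weakly noetherian Balmer spectrum. Then:
\begin{enumerate}
\item $\phi\colon\Spch(\cT^c)\to\Spc(\cT^c)$ is a homeomorphism.
\item Every $t\in\cT$ satisfies $\Supph(t)=\phi^{-1}(\Supp(t))$.
\item The detection property and the tensor product formula hold for $\Supp$ and for $\Supph$.
\end{enumerate}
\end{ThmAlpha}

Their proof first computes the Balmer--Favi support of the pure-injective object $\EB$ attached to a homological prime $\cB$. This is a three-case argument which passes to local categories and uses \cite[Corollary~4.14]{BKS19}. It then applies Balmer's tensor product theorem for $\Supph$ \cite[Theorem~4.5]{Bal20b} to compute the homological support of the idempotents and to compare the two supports. Surjectivity of $\phi$ is imported from \cite[Corollary~3.9]{Bal20a}, and injectivity rests on the orthogonality of the objects $\EB$ \cite[Proposition~5.3]{Bal20a}.

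The theorem has since been extended in several directions. Zou \cite[Section~8]{Zou23} showed that stratification, suitably defined, forces the spectrum to be weakly noetherian. Barthel, Heard, Sanders and Zou \cite[Theorem~9.6]{BHSZ26} characterized stratification as homological stratification together with bijectivity of $\phi$. Both papers use Balmer's tensor product theorem in comparing the supports. Nakano, Vashaw and Yakimov \cite{NVY25} proved a non-symmetric version of part (a) for noetherian spectra, again by first computing the supports of pure-injectives.

Our proof uses none of the results just listed. They are replaced by a single construction, in which $\Afp$ denotes the category of finitely presented $\cT^c$-modules and $\hat u$ the module represented by $u\in\cT$.

\begin{ThmAlpha}\label{thm:B}
Suppose that $\Spc(\cT^c)$ is weakly noetherian and that $\Supp$ has the detection property and satisfies the tensor product formula. Then $\phi$ is a homeomorphism, with inverse
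\[
\cP\longmapsto\SET{M\in\Afp}{M\otimes\hat u=0\text{ for some }u\in\cT\text{ with }\cP\in\Supp(u)}.
\]
Moreover, $\Supp(\EB)=\{\phi(\cB)\}$ for every homological prime $\cB$.
\end{ThmAlpha}

The tensor product formula makes the displayed class a proper Serre ideal. If $\cP\in\Supp(\EB)$, then this ideal contains $\cB$, because we may take $u=\EB$. Maximality of $\cB$ then forces equality. Thus the injectivity of $\phi$ and the support of $\EB$ are obtained in the same step, and Theorem~\ref{thm:A} follows in a few lines. The tensor product formula for $\Supph$ becomes a consequence rather than an input.

The closest precedent for this construction is Balmer's proof of \cite[Lemma~3.8]{Bal20a}, which saturates a Serre ideal with respect to a multiplicative class of compact objects. The kernel-of-coevaluation argument in Lemma~\ref{lem:over} is taken from there. What we add is to saturate with respect to \emph{all} objects supported at a point, so that the $\EB$ are among them. We have not seen the resulting formula for $\phi^{-1}$ elsewhere, although other relations between homological primes and prime localizing ideals are studied in \cite{BS21}. The deduction of the tensor product formula for $\Supp$ from stratification is standard and goes back at least to Benson, Iyengar and Krause \cite{BIK11}. The last step of our proof, which uses $[\EB,\EB]\neq0$, is as in \cite{BHS23a}.

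Section~\ref{sec:support} recalls the definitions. The proof occupies Sections~\ref{sec:inverse} and~\ref{sec:main}, and Section~\ref{sec:examples} contains examples and a variant.

\section{Support for big objects}\label{sec:support}

Throughout, $\cT$ is a rigidly-compactly generated tt-category with unit $\unit$ and internal hom $[-,-]$. We write $\Loco{t}$ for the localizing ideal generated by $t$, and $\supp(x)=\SET{\cP\in\Spc(\cT^c)}{x\notin\cP}$ for $x\in\cT^c$. Everything in this section is standard and independent of stratification. We include the short verifications of the facts we use.

\begin{Def}
A theory of support $\frakS$ for the objects of $\cT$ has the \emph{detection property} if $\frakS(t)\neq\varnothing$ whenever $t\neq0$. It satisfies the \emph{tensor product formula} if $\frakS(s\otimes t)=\frakS(s)\cap\frakS(t)$ for all $s,t\in\cT$.
\end{Def}

\begin{Def}[Balmer--Favi support]
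Each Thomason subset $Y\subseteq\Spc(\cT^c)$ has an idempotent triangle $e_Y\to\unit\to f_Y\to\Sigma e_Y$. The spectrum is \emph{weakly noetherian} if each point $\cP$ can be written as $\{\cP\}=Y_1\setminus Y_2$ with $Y_1$ and $Y_2$ Thomason. In that case $g(\cP):=e_{Y_1}\otimes f_{Y_2}$ is a tensor idempotent depending only on $\cP$, and
\[
\Supp(t):=\SET{\cP\in\Spc(\cT^c)}{g(\cP)\otimes t\neq0}.
\]
\end{Def}

\begin{Rem}
We need two properties of this support \cite[Section~2]{BHS23b}:
\begin{equation}\label{eq:BF}
\Supp(g(\cP))=\{\cP\}\qquad\text{and}\qquad\Supp(x)=\supp(x)\quad\text{for }x\in\cT^c.
\end{equation}
Indeed, the idempotents satisfy $e_Y\otimes e_Z\simeq e_{Y\cap Z}$ and $f_Y\otimes f_Z\simeq f_{Y\cup Z}$, and $e_Y\otimes f_Z=0$ exactly when $Y\subseteq Z$ \cite{BF11}. Hence $\Supp(e_Y\otimes f_Z)=Y\setminus Z$. This gives both formulas, since $\Loco{x}=\Loco{e_{\supp(x)}}$.
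\end{Rem}

\begin{Rem}[Modules]
Let $\cA$ be the Grothendieck category of additive functors from $(\cT^c)^{\mathrm{op}}$ to abelian groups, with the Day convolution product. The restricted Yoneda functor $\cT\to\cA$, $t\mapsto\hat t$, is homological, conservative and symmetric monoidal, and every $\hat t$ is \emph{flat}, meaning that $-\otimes\hat t$ is exact. The finitely presented modules form an essentially small abelian tensor subcategory $\Afp$, which contains $\hat x$ for all $x\in\cT^c$. See \cite[Recollections~2.1 and~2.4]{Bal20b}.
\end{Rem}

\begin{Def}[Homological spectrum]\label{def:Spch}
A \emph{Serre ideal} is a Serre subcategory of $\Afp$ closed under tensoring with objects of $\Afp$. It is proper if and only if it omits $\hat\unit$. A \emph{homological prime} is a maximal proper Serre ideal; by Zorn's lemma, every proper Serre ideal lies in one. The homological primes form the set $\Spch(\cT^c)$, and the comparison map is
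\[
\phi(\cB):=\SET{x\in\cT^c}{\hat x\in\cB}.
\]
The topology on $\Spch(\cT^c)$ has the sets $\SET{\cB}{\hat x\notin\cB}=\phi^{-1}(\supp(x))$, for $x\in\cT^c$, as a basis of closed sets \cite[Remark~3.4]{Bal20a}. It is therefore pulled back from $\Spc(\cT^c)$, so $\phi$ is a homeomorphism as soon as it is bijective.
\end{Def}

\begin{Def}[Homological support]
Let $\cB$ be a homological prime and let $Q\colon\cA\to\bar\cA$ be the Gabriel quotient by the localizing subcategory it generates. The functor $Q$ is exact and symmetric monoidal, and it has a right adjoint $R$. The objects $\bar t:=Q(\hat t)$ are flat, and $\bar\unit\neq0$. There is a pure-injective object $\EB\in\cT$ such that $\bar E_{\cB}$ is the injective hull of $\bar\unit$ and $\hat E_{\cB}\cong R(\bar E_{\cB})$. It satisfies
\begin{equation}\label{eq:hom}
\Hom_{\cT}(t,\EB)\cong\Hom_{\bar\cA}(\bar t,\bar E_{\cB})\qquad\text{for all }t\in\cT.
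\end{equation}
See \cite[Proposition~2.9, Construction~2.11 and Proposition~2.14(a)]{Bal20b}. One defines
\[
\Supph(t):=\SET{\cB\in\Spch(\cT^c)}{[t,\EB]\neq0}.
\]
\end{Def}

The following facts, from \cite[Section~3]{BKS19} and \cite[Proposition~3.10]{Bal20b}, are all we need to know about $\EB$.

\begin{Lem}\label{lem:E}
The object $E=\EB$ is nonzero, and:
\begin{enumerate}
\item $M\otimes\hat E=0$ for all $M\in\cB$.
\item If $t\otimes E=0$, then $[t,E]=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $E\neq0$ because $\bar\unit\neq0$ embeds in $\bar E$.

(a) Write $M$ as the cokernel of a map between compact objects. Then $M$ embeds in $\hat y$, where $y$ is the cone of that map. By flatness, $M\otimes\hat E\to\hat y\otimes\hat E$ is a monomorphism. Its adjoint $\hat y^\vee\otimes M\otimes\hat E\to\hat E\cong R(\bar E)$ is zero, since $Q$ kills the source. Hence $M\otimes\hat E=0$.

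(b) By flatness, $\bar t$ embeds in $\bar t\otimes\bar E=0$. Now \eqref{eq:hom} gives $\Hom_{\cT}(s\otimes t,E)=0$ for all $s\in\cT$, that is, $[t,E]=0$.
\end{proof}

\section{Inverting the comparison map}\label{sec:inverse}

In this section we prove Theorem~\ref{thm:B}. Stratification is not yet assumed.

\begin{Hyp}\label{hyp}
The space $\Spc(\cT^c)$ is weakly noetherian, and $\Supp$ has the detection property and satisfies the tensor product formula.
\end{Hyp}

\begin{Def}
For $\cP\in\Spc(\cT^c)$, set
\[
\psi(\cP):=\SET{M\in\Afp}{M\otimes\hat u=0\text{ for some }u\in\cT\text{ with }\cP\in\Supp(u)}.
\]
\end{Def}

\begin{Lem}\label{lem:ideal}
The class $\psi(\cP)$ is a proper Serre ideal.
\end{Lem}

\begin{proof}
For each $u$, the finitely presented modules killed by $\hat u$ form a Serre ideal, by flatness. If $\cP\in\Supp(u)$, then $u\neq0$, so this ideal omits $\hat\unit$. Their union $\psi(\cP)$ is directed: we have $\cP\in\Supp(\unit)$, and if $u$ and $v$ are supported at $\cP$, then so is $u\otimes v$, which kills every module killed by either factor. A directed union of proper Serre ideals is a proper Serre ideal.
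\end{proof}

\begin{Lem}\label{lem:over}
If a homological prime $\cB$ contains $\psi(\cP)$, then $\phi(\cB)=\cP$.
\end{Lem}

\begin{proof}
Let $x\in\cT^c$; we use \eqref{eq:BF} in both cases. If $x\in\cP$, then $x\otimes g(\cP)=0$ and $\cP\in\Supp(g(\cP))$. Hence $\hat x\in\psi(\cP)\subseteq\cB$.

If $x\notin\cP$, then $\cP\in\Supp(x)$. Coevaluation gives an exact sequence
\[
0\to N\to\hat\unit\to\hat x^\vee\otimes\hat x
\]
in $\Afp$. The right-hand map becomes a split monomorphism after tensoring with $\hat x$, so $N\otimes\hat x=0$. Thus $N\in\psi(\cP)\subseteq\cB$. Since $\hat\unit\notin\cB$, the sequence shows that $\hat x\notin\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:ideal}, each $\psi(\cP)$ lies in a homological prime, and by Lemma~\ref{lem:over} that prime maps to $\cP$. So $\phi$ is surjective.

Now let $\cB$ be any homological prime. As $\EB\neq0$, detection provides a point $\cP\in\Supp(\EB)$. For any such point, taking $u=\EB$ shows that $\cB\subseteq\psi(\cP)$, by Lemma~\ref{lem:E}(a). Maximality gives $\cB=\psi(\cP)$, and then $\cP=\phi(\cB)$ by Lemma~\ref{lem:over}. We have proved that
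\begin{equation}\label{eq:key}
\Supp(\EB)=\{\phi(\cB)\}\qquad\text{and}\qquad\cB=\psi(\phi(\cB)).
\end{equation}
So $\phi$ is bijective with inverse $\psi$, and hence a homeomorphism (Definition~\ref{def:Spch}).
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{Def}
Suppose that $\Spc(\cT^c)$ is weakly noetherian. The category $\cT$ is \emph{stratified} if $\cL\mapsto\bigcup_{t\in\cL}\Supp(t)$ is a bijection from the localizing ideals of $\cT$ to the subsets of $\Spc(\cT^c)$. For the equivalent formulation by minimality and the local-to-global principle, see \cite[Theorem~4.1]{BHS23b}.
\end{Def}

\begin{Lem}\label{lem:strat}
Let $\cT$ be stratified. If $\Supp(s)\subseteq\Supp(t)$, then $s\in\Loco{t}$. Moreover, Hypothesis~\ref{hyp} holds.
\end{Lem}

\begin{proof}
The kernel of $g(\cP)\otimes-$ is a localizing ideal, so an object has the same support as the localizing ideal it generates. If $\Supp(s)\subseteq\Supp(t)$, then $\Loco{s\oplus t}$ and $\Loco{t}$ therefore have the same support, and so they are equal. This proves the first claim, and the case $t=0$ is the detection property.

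The inclusion $\Supp(s\otimes t)\subseteq\Supp(s)\cap\Supp(t)$ is clear. Conversely, let $\cP$ belong to both supports. The kernel of $g(\cP)\otimes-\otimes t$ is a localizing ideal which omits $g(\cP)$, since $g(\cP)$ is idempotent and $\cP\in\Supp(t)$. But $g(\cP)\in\Loco{s}$ by \eqref{eq:BF} and the first claim. So this kernel omits $s$, which says that $\cP\in\Supp(s\otimes t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:strat} and Theorem~\ref{thm:B} give (a), as well as the assertions about $\Supp$ in (c).

For (b), fix $t\in\cT$ and a homological prime $\cB$, and recall from \eqref{eq:key} that $\Supp(\EB)=\{\phi(\cB)\}$. If $\phi(\cB)\notin\Supp(t)$, then $t\otimes\EB$ has empty support and hence vanishes. So $[t,\EB]=0$ by Lemma~\ref{lem:E}(b). If $\phi(\cB)\in\Supp(t)$, then $\EB\in\Loco{t}$ by Lemma~\ref{lem:strat}. The kernel of $[-,\EB]$ is a localizing ideal which omits $\EB$, because the identity of $\EB$ is nonzero. It therefore omits $t$, that is, $[t,\EB]\neq0$. This proves (b).

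Finally, taking preimages under the bijection $\phi$ preserves intersections and nonemptiness. By (b), both properties in (c) pass from $\Supp$ to $\Supph$.
\end{proof}

\section{Examples and a variant}\label{sec:examples}

\begin{Exa}
Let $\cT=\Der(S)$ for a commutative noetherian ring $S$. It is stratified, with spectrum $\Spec(S)$ \cite{Nee92}, and the residue field $\kappa(\frakp)$ has support $\{\frakp\}$. If $\frakp\in\Supp(u)$, then $u\otimes\kappa(\frakp)$ is a nonzero coproduct of shifts of $\kappa(\frakp)$. Any module killed by $u$ is therefore killed by $\kappa(\frakp)$, and
\[
\psi(\frakp)=\SET{M\in\Afp}{M\otimes\widehat{\kappa(\frakp)}=0}.
\]
This is the homological prime found in \cite[Section~5]{Bal20a}.
\end{Exa}

\begin{Exa}
The single object $u=g(\cP)$ would not suffice in the definition of $\psi(\cP)$. At the closed point of $\Spec(\mathbb Z_{(p)})$ it is $\Sigma^{-1}\mathbb Z/p^\infty$. The image of $p\colon\hat\unit\to\hat\unit$ is killed by $\mathbb Z/p$, but not by $\mathbb Z/p^\infty$.
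\end{Exa}

The argument of Section~\ref{sec:inverse} barely depends on how $\Supp$ is constructed. In particular, it has a version with no condition on the spectrum.

\begin{Prop}
Let $\frakS$ assign a subset of $\Spc(\cT^c)$ to each object of $\cT$, so that $\cL_{\cP}:=\SET{t}{\cP\notin\frakS(t)}$ is a localizing ideal for every $\cP$. Suppose that $\frakS$ agrees with $\supp$ on $\cT^c$, has the detection property, and satisfies the tensor product formula. Then $\phi$ is a homeomorphism, and
\[
\frakS(t)=\SET{\phi(\cB)}{t\otimes\EB\neq0}\qquad\text{for all }t\in\cT.
\]
\end{Prop}

\begin{proof}
Replace $\Supp$ by $\frakS$ in Section~\ref{sec:inverse}. The object $g(\cP)$ appears only in Lemma~\ref{lem:over}, where for $x\in\cP$ it provides an object outside $\cL_{\cP}$ that kills $x$. We may use $f_{\supp(x)}$ instead. It kills $x$, and it lies outside $\cL_{\cP}$ because that ideal contains $x$, hence $e_{\supp(x)}$, but not $\unit$. So $\phi$ is a homeomorphism and $\frakS(\EB)=\{\phi(\cB)\}$. Thus $\frakS(t\otimes\EB)=\frakS(t)\cap\{\phi(\cB)\}$, and the formula follows from detection.
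\end{proof}

\begin{Rem}
Taking $\frakS=\Supp$ in a stratified category and comparing with Theorem~\ref{thm:A}, we find that $[t,\EB]=0$ if and only if $t\otimes\EB=0$. This recovers the observation of \cite{BHS23a} that homological support then agrees with its naive version.
\end{Rem}

\end{document}
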